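# Fault-tolerant k-median by ordering and sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Hajiaghayi, Hu, Li, Li and Saha gave a 93-approximation for fault-tolerant $k$-median with arbitrary client requirements. We give a short, self-contained proof of their theorem, with ratio 14. We order the facilities so that every ball has at most as much LP mass as some interval of the order that lies in the concentric ball of 14 times the radius. We then round along this order with one random shift. Trying all shifts makes the algorithm deterministic.

## 1. Introduction

An instance of *fault-tolerant $k$-median* consists of a set $F$ of $n$ facilities, a finite set $C$ of clients, a metric $d$ on $F\cup C$, an integer $k\le n$, and a requirement $r_j\in\{1,\dots,k\}$ for each client $j$. Distinct points may be at distance zero.

For a set $S\subseteq F$ of open facilities, $\mathrm{cost}_j(S)$ is the sum of the distances from $j$ to its $r_j$ nearest distinct facilities in $S$. The goal is to minimize $\sum_j \mathrm{cost}_j(S)$ while opening at most $k$ facilities. Opening more facilities never increases the cost, so we may require $|S|=k$.

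The natural relaxation is

$$
\begin{aligned}
\text{minimize}\quad & \sum_{j\in C}\sum_{i\in F} d(i,j)\,x_{ij}\\
\text{subject to}\quad & \sum_{i\in F}x_{ij}=r_j \quad (j\in C),\qquad \sum_{i\in F}y_i=k,\\
& 0\le x_{ij}\le y_i\le 1\quad (i\in F,\ j\in C).
\end{aligned}
\tag{LP}
$$

### Previous results

Swamy and Shmoys [8] gave a 4-approximation when all requirements are equal. For arbitrary requirements, a logarithmic ratio was known from Anthony, Goyal, Gupta and Nagarajan [1].

The main theorem of Hajiaghayi, Hu, Li, Li and Saha [5] is the first constant ratio. They round any solution of (LP) so that each client pays, in expectation, at most 93 times its LP cost. Deng [4] adapted their machinery to matroid and knapsack constraints, for equal requirements only. To my knowledge, 93 is still the best ratio for arbitrary requirements, and no simpler proof of a constant ratio has appeared.

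The proof in [5] takes eight lemmas and has these stages:

1. Split facilities into copies and group the copies into unit-mass bundles, following Yan and Chrobak [9].
2. Classify clients as safe or dangerous, and filter the dangerous ones.
3. Build a laminar family around the remaining dangerous clients.
4. Decompose the LP solution into vertices of a polytope defined by two laminar families, using the integrality of such polytopes.
5. Analyze three types of clients separately.

### What is new

**Theorem 1.** *Given a feasible solution $(x,y)$ of* (LP)*, one can compute in polynomial time a probability distribution on at most $n$ sets $S\subseteq F$, each of size $k$, such that $\Pr[i\in S]=y_i$ for every facility $i$ and*

$$
\mathbb E[\mathrm{cost}_j(S)]\le 14\sum_{i\in F}d(i,j)\,x_{ij}\qquad\text{for every client } j.
$$

*Consequently, fault-tolerant $k$-median with arbitrary requirements has a deterministic polynomial-time 14-approximation.*

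This contains the main theorem of [5], including its per-client guarantee, and improves 93 to 14.

The proof consists of one new ordering lemma (Section 2) and one integration (Section 3). It treats all clients alike, and it needs no facility copies, bundles or polyhedral integrality theorem. The rounding does not even read the requirements. The only outside result used is that linear programs can be solved in polynomial time.

### Ideas taken from earlier work

- The sampling step is Madow's systematic sampling [7].
- Choosing heavy balls first appears in Charikar, Khuller, Mount and Narasimhan [3] and in Harris, Li, Pensyl, Srinivasan and Trinh [6], in both cases for balls of equal radius.
- Rounding along a laminar family was used for fault-tolerant facility location by Byrka, Srinivasan and Swamy [2].
- Letting a ball absorb the much smaller sets that it meets is how [5] builds its laminar family.
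- For requirement 1, a guarantee like our inequality (3), with the better constant 9, is proved in [6] by iterative rounding.

The new point is to scan the balls of *all* radii together, in order of mass. This lets a single interval stand in for a ball, whatever the requirement of its client.

### Notation

Write $B(j,t)=\{i\in F: d(i,j)\le t\}$, $y(A)=\sum_{i\in A}y_i$, and $u^+=\max(u,0)$. An *interval* of a linear order on $F$ is a possibly empty set of consecutive facilities.

## 2. Ordering the facilities

**Lemma 2.** *Given nonnegative weights $(y_i)_{i\in F}$, one can compute in polynomial time a linear order on $F$ with the following property. For every client $j$ and every $t\ge 0$, there is an interval $I$ with*

$$
I\subseteq B(j,14t)\qquad\text{and}\qquad y(I)\ge y(B(j,t)).
$$

**Proof.** Call $(j,t)$ a *candidate* if $j\in C$ and $t=d(i,j)$ for some $i\in F$. There are at most $n|C|$ candidates, and it suffices to prove the property for them. Indeed, if $B(j,t)$ is empty, take $I=\emptyset$. Otherwise $t$ can be lowered to a candidate radius without changing $B(j,t)$.

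The order is built in two passes.

**Select.** Scan the candidates in nonincreasing order of $y(B(j,t))$, breaking ties arbitrarily. Keep $(j,t)$ unless some previously kept candidate $(j',t')$ satisfies

$$
d(j,j')+2t'\le 14t. \tag{1}
$$

Let $(j_1,t_1),\dots,(j_m,t_m)$ be the kept candidates, in the order in which they were kept.

**Glue.** Maintain a partition of $F$ into lists, initially singletons. For $p=m,m-1,\dots,1$, concatenate in any order all current lists that meet $B(j_p,t_p)$, and call the resulting list $I_p$. At the end, concatenate all remaining lists. This is the order on $F$.

No list is ever broken up, so every $I_p$ is an interval of this order. We claim that

$$
B(j_p,t_p)\subseteq I_p\subseteq B(j_p,2t_p). \tag{2}
$$

The first inclusion holds by construction. We prove the second by downward induction on $p$.

A list used to form $I_p$ is either an initial singleton, which lies in $B(j_p,t_p)$, or a list $I_q$ with $q>p$. In the latter case $I_q$ meets $B(j_p,t_p)$, and $I_q\subseteq B(j_q,2t_q)$ by induction. Hence

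$$
d(j_p,j_q)\le t_p+2t_q .
$$

Since $(j_q,t_q)$ was kept after $(j_p,t_p)$, condition (1) failed for this pair. So

$$
14t_q< d(j_p,j_q)+2t_p\le 3t_p+2t_q ,
$$

which gives $4t_q<t_p$. The distance from $j_p$ to any facility of $I_q$ is therefore at most

$$
d(j_p,j_q)+2t_q\le t_p+4t_q\le 2t_p .
$$

This proves (2).

Now take any candidate $(j,t)$. There is a kept candidate $(j_p,t_p)$ with

$$
y(B(j_p,t_p))\ge y(B(j,t))\qquad\text{and}\qquad d(j,j_p)+2t_p\le 14t .
$$

It is $(j,t)$ itself if that was kept, and otherwise an earlier candidate that caused its rejection. By (2), $y(I_p)\ge y(B(j,t))$ and $I_p\subseteq B(j_p,2t_p)\subseteq B(j,14t)$. ∎

## 3. Proof of Theorem 1

**Sampling.** Apply Lemma 2 to $y$, and number the facilities $1,\dots,n$ in the resulting order. Put $s_0=0$ and $s_i=y_1+\dots+y_i$. The segments $[s_{i-1},s_i)$ partition $[0,k)$. Choose $\theta$ uniformly from $[0,1)$ and open

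$$
S=\{\,i\in F : [s_{i-1},s_i)\text{ contains a point of }\theta+\mathbb Z\,\}.
$$

A half-open segment of length $\ell$ contains $\lfloor \ell\rfloor$ or $\lceil \ell\rceil$ points of $\theta+\mathbb Z$, and it contains $\ell$ points in expectation. Since $y_i\le 1$, no facility receives two points. Hence, for every interval $I$,

$$
|S\cap I|\in\{\lfloor y(I)\rfloor,\lceil y(I)\rceil\}
\qquad\text{and}\qquad
\mathbb E\,|S\cap I|=y(I).
$$

In particular, $|S|=k$ and $\Pr[i\in S]=y_i$.

**One ball.** Fix a client $j$, a radius $t\ge0$ and an integer $r$. Let $I$ be the interval that Lemma 2 gives for $(j,t)$. The function $u\mapsto (r-u)^+$ is nonincreasing, and it is affine between any two consecutive integers. Therefore

$$
\begin{aligned}
\mathbb E\big[(r-|S\cap B(j,14t)|)^+\big]
&\le \mathbb E\big[(r-|S\cap I|)^+\big]\\
&= (r-y(I))^+\\
&\le \big(r-y(B(j,t))\big)^+ .
\end{aligned}
\tag{3}
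$$

**Integration.** Of the $r_j$ open facilities nearest to $j$, exactly $(r_j-|S\cap B(j,t)|)^+$ are at distance greater than $t$. Thus

$$
\mathrm{cost}_j(S)=\int_0^\infty \big(r_j-|S\cap B(j,t)|\big)^+\,dt. \tag{4}
$$

The constraints $\sum_i x_{ij}=r_j$ and $0\le x_{ij}\le y_i$ give

$$
\big(r_j-y(B(j,t))\big)^+\le \sum_{i:\,d(i,j)>t}x_{ij}. \tag{5}
$$

Substitute $14t$ for $t$ in (4), and then apply (3) and (5):

$$
\begin{aligned}
\mathbb E[\mathrm{cost}_j(S)]
&=14\int_0^\infty \mathbb E\big[(r_j-|S\cap B(j,14t)|)^+\big]\,dt\\
&\le 14\int_0^\infty \sum_{i:\,d(i,j)>t}x_{ij}\,dt\\
&=14\sum_{i\in F}d(i,j)\,x_{ij}.
\end{aligned}
$$

**Derandomization.** The fractional parts of $s_0,\dots,s_{n-1}$ cut $[0,1)$ into at most $n$ half-open pieces. The set $S$ is constant as $\theta$ ranges over one piece. So we can list all outcomes and their probabilities in polynomial time.

Take $(x,y)$ optimal for (LP) and return the cheapest outcome. Its cost is at most the expected cost. That is at most 14 times the LP optimum, and hence at most 14 times the integer optimum. ∎

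## 4. Two further consequences

Neither result below is needed for Theorem 1. The first gives a short route to the exact algorithms for lines and hierarchically well-separated trees in [5, Section 3]. We state the tree case for ultrametrics.

**Corollary 3.** *If $d$ is a line metric or an ultrametric, then* (LP) *has an integral optimal solution, and one can be found in polynomial time.*

**Proof.** In both cases there is an order on $F$ in which every ball is an interval. On a line, use the left-to-right order. In an ultrametric, any two balls are nested or disjoint, so use a depth-first order of the inclusion tree formed by $F$, the nonempty balls and the singletons. Section 3 then applies with $I=B(j,t)$ and with 1 in place of 14. ∎

The second allows opening costs, nonincreasing weights and powers of distances. Let $d_r(j,S)$ be the distance from $j$ to its $r$-th nearest facility in $S$.

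**Corollary 4.** *Fix an integer $a\ge1$. Given opening costs $f_i\ge0$ and weights $w_{j,1}\ge\dots\ge w_{j,r_j}\ge0$, there is a deterministic polynomial-time $14^a$-approximation for minimizing*

$$
\sum_{i\in S}f_i+\sum_{j\in C}\sum_{r=1}^{r_j}w_{j,r}\,d_r(j,S)^a
\qquad\text{subject to}\qquad \max_j r_j\le |S|\le k .
$$

**Proof.** By trying every allowed size, we may assume $|S|=k$. Put $w_{j,r_j+1}=0$. Replace each client $j$ by $r_j$ co-located clients, the $r$-th having requirement $r$ and weight $w_{j,r}-w_{j,r+1}\ge0$. Each new client pays its weight times the sum of the $a$-th powers of its connection distances. By telescoping, the objective is unchanged.

Solve (LP) with the corresponding linear objective, including the term $\sum_i f_iy_i$, and round as in Section 3. The expected opening cost is $\sum_i f_iy_i$. For the connection costs, repeat the integration with $a\,t^{a-1}\,dt$ in place of $dt$. This replaces each distance by its $a$-th power, and the substitution now contributes the factor $14^a$. Return the cheapest outcome. ∎
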